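\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}

\title{A short proof, and a correction, of the threshold theorem\\
for $(d-1)$-dominant skylines of random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hwang, Tsai and Chen discovered that the expected number of
$(d-1)$-dominant skyline points among $n$ random points in $[0,1]^d$
passes from zero to infinity within two consecutive values of $d$,
near $\sqrt{2\log n/\log\log n}$, and that it oscillates at these two
values. We give a short, self-contained proof. A substitution with
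constant Jacobian reduces the problem to comparing the minimum of $d$
independent random variables with their product, and Chebyshev's
inequality does the rest. The proof also shows that the constant
$e^{-\gamma}/(2-e^{-1/e})$ in the original statement is incorrect and
must be replaced by $e^{-\gamma-1/e}$. The location of the threshold
and the oscillating functions are unchanged.
\end{abstract}

\noindent\emph{Key words.} Skyline, $k$-dominance, random samples,
threshold phenomena, extreme values, asymptotic approximations.

\section{Introduction}

A skyline query \cite{BKS01} keeps those records of a multivariate
dataset that no other record beats in every attribute. With many
attributes it discards too little, and Chan et al.\ \cite{CJTTZ06}
proposed to discard a record as soon as it is beaten in $k$ of them.
On random data this may leave nothing at all, even when $k$ is only
one less than the number of attributes. This paper is about the
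dimension at which survivors begin to be expected.

\paragraph{Skylines and $k$-dominant skylines}
A point $\vv y\in\R^d$ \emph{$k$-dominates} $\vv x$ if $y_j\le x_j$
for at least $k$ indices $j$, one of these inequalities being strict.
Take $n$ independent uniform points in $[0,1]^d$, and let $M_{d,k}(n)$
count those that are $k$-dominated by none of the others. They form
the \emph{$k$-dominant skyline}; the usual skyline is the case $k=d$.
For fixed $d\ge2$, the mean $\E[M_{d,k}(n)]$ tends to infinity if
$k=d$ \cite{BNS66} and to zero if $k<d$ \cite{BO96,HTC}.

\paragraph{The threshold phenomenon}
Let $W$ be the Lambert function, $W(z)e^{W(z)}=z$, and put
\begin{equation}\label{xi}
  \xi:=\sqrt{\frac{2\log n}{W(2\log n)}},\qquad
  d_0:=\lfloor\xi\rfloor+1 .
\end{equation}
Hwang, Tsai and Chen \cite[Theorem~8]{HTC} state that
$\E[M_{d,d-1}(n)]$ tends to zero for $d<d_0$ and to infinity for
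$d>d_0+1$, and that for $d=d_0$ and $d=d_0+1$ it is asymptotic to a
constant times an explicit oscillating function of $\xi$. With
$\gamma$ denoting Euler's constant, their value of the constant is
$e^{-\gamma}/(2-e^{-1/e})\approx0.429$.

\emph{This value is incorrect}, so the theorem cannot be proved
exactly as printed. We prove all its assertions
(Theorem~\ref{thm:threshold} below) with the constant
\begin{equation}\label{kappa}
  \kappa:=e^{-\gamma-1/e}\approx0.389 .
\end{equation}
The discrepancy comes from a sign in an inclusion-exclusion formula;
see Appendix~A. Our references to \cite{HTC} are to the arXiv text of
November 2011, which we have not compared with the journal version.

\paragraph{The method}
The mean is close to an integral over the cube, and the same integral
over the whole positive orthant has a closed form. The difficulty is
that at the threshold the part outside the cube is not negligible. In
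\cite{HTC} this part is analyzed through a recurrence in the
dimension, the iterates of an integral operator, and several families
of error terms. We leave it undivided. The ratio of the two integrals
is \emph{exactly} the probability that the minimum of $d$ independent
variables exceeds a multiple of a root of their product. The minimum
is asymptotically exponential and the root is asymptotically constant,
which determines the ratio.

\paragraph{Related works}
Several ingredients come from \cite{HTC}: the formulas \eqref{B} and
\eqref{mean}, the evaluation of the orthant integral by taking
products of $d-1$ coordinates as new variables, the use of
monotonicity, and the sample sizes $i^{i^2}$. All are derived again
here. When $d$ is odd and $k=(d+1)/2$, a $k$-dominant skyline point is
a Condorcet winner for $d$ random voters, a problem solved
asymptotically by May \cite{May71} for $d=3$ and by Sauermann
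\cite{Sau22} for every fixed odd $d$. The bounds on the dominating
volume used in Lemma~\ref{lem:approx} have the same shape as hers,
but we need constants that do not grow exponentially with $d$. The
exponential limit law for minima is classical. For ordinary skylines
in growing dimension, where the transitions occur at $d$ of order
$\log n$, see \cite{IJ26,JZ}.

\paragraph{Organization of the paper}
Section~\ref{sec:cube} expresses the mean through a probability,
Section~\ref{sec:uniform} estimates this probability, and
Section~\ref{sec:threshold} deduces the threshold theorem. These
sections contain the whole proof. Section~\ref{sec:fin} recovers the
estimate of \cite{HTC} for moderate $d$ as a by-product.

\section{Random samples from hypercubes}\label{sec:cube}

Throughout, $n,d\ge2$ and $s:=d-1$. In this section and the next, all
$O$-constants are absolute. Write
\begin{equation}\label{A}
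  g:=\int_0^\infty e^{-u^s}\dd u=\Gamma\Bigl(1+\frac1s\Bigr),\qquad
  A:=s^sn^{-1/s}g^d
  =\frac{n^{-\frac1{d-1}}}{d-1}\,\Gamma\Bigl(\frac1{d-1}\Bigr)^{d}.
\end{equation}
For $\vv x\in\R_+^d:=(0,\infty)^d$, let
\[
  \Pi:=x_1\cdots x_d,\qquad t_j:=\Pi/x_j,\qquad S:=t_1+\cdots+t_d .
\]
If $\vv x$ lies in the cube, then the points of the cube that
$(d-1)$-dominate it form, up to a null set, the union of the $d$ boxes
$\{\vv y:y_i\le x_i\text{ for all }i\ne j\}$. The $j$-th box has
volume $t_j$, and any two of them meet in the same box
$\{\vv y:y_i\le x_i\text{ for all }i\}$, of volume $\Pi$. So the
volume $B$ of the union satisfies
\begin{equation}\label{B}
  B=S-s\Pi,\qquad B\ge\max_jt_j\ge S/d .
\end{equation}
Conditioning on one sample point gives
\begin{equation}\label{mean}
  \E[M_{d,d-1}(n)]=n\int_{[0,1]^d}(1-B)^{n-1}\dd\vv x .
\end{equation}

We first compute with $e^{-nS}$ in place of $(1-B)^{n-1}$. Let
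$X_1,\dots,X_d$ be independent, each with density $e^{-u^s}/g$ on
$(0,\infty)$, and set
\begin{equation}\label{q}
  q:=\PP\Bigl(\min_jX_j^s\ge n^{-1/s}X_1\cdots X_d\Bigr).
\end{equation}

\begin{lmm}\label{lem:subst}
For every $\lambda>0$,
\[
  n\int_{\R_+^d}e^{-\lambda S}\dd\vv x
  =A\Bigl(\frac n\lambda\Bigr)^{d/s},
  \qquad\text{and}\qquad
  n\int_{[0,1]^d}e^{-nS}\dd\vv x=Aq .
\]
\end{lmm}

\begin{proof}
Substitute
\[
  x_j=\lambda^{-1/s}\,\frac{u_1\cdots u_d}{u_j^s}\qquad(1\le j\le d).
\]
Then $\Pi=\lambda^{-d/s}u_1\cdots u_d$ and $\lambda t_j=u_j^s$. In
logarithmic coordinates the map is affine with matrix $J-sI$, where
$J$ is the all-ones matrix. The eigenvalues of $J-sI$ are $1$ (once)
and $-s$ ($s$ times). The map is therefore a bijection of $\R_+^d$,
and its Jacobian has absolute value
$s^s\Pi/(u_1\cdots u_d)=s^s\lambda^{-d/s}$. Thus
\[
  e^{-\lambda S}\dd\vv x
  =s^s\lambda^{-d/s}g^d\prod_{1\le j\le d}\frac{e^{-u_j^s}}{g}\dd u_j .
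\]
Integration over $\R_+^d$ gives the first identity. For $\lambda=n$,
the conditions $x_j\le1$ become the event in \eqref{q}, which gives
the second.
\end{proof}

\begin{lmm}\label{lem:approx}
We have $\E[M_{d,d-1}(n)]=A\bigl(q+O(d^2n^{-1/s})\bigr)$.
\end{lmm}

\begin{proof}
Fix $\vv x$ in the cube, and put $a:=1-B$ and $b:=e^{-S}$. By
\eqref{B}, both lie in $[0,e^{-S/d}]$. Both also lie in
$[1-S,\,1-S+S^{d/s}]$. For $a=1-S+s\Pi$, this holds because
$\Pi^s=t_1\cdots t_d\le(S/d)^d$ by the inequality of arithmetic and
geometric means. For $b$, it holds because
$0\le e^{-S}-1+S\le\min(S,S^2)$ and $1\le d/s\le2$. Hence
\[
  |a^{n-1}-b^n|\le(1-a)a^{n-1}+|a^n-b^n|
  \le\bigl(S+nS^{d/s}\bigr)e^{-(n-1)S/d}.
\]
Put $z:=nS/(4d)$. Since $(4d)^{d/s}\le32d$ and $n-1\ge n/2$, the
right-hand side is at most
\[
  32\,d\,n^{-1/s}\bigl(z+z^{d/s}\bigr)e^{-2z}
  =O\bigl(d\,n^{-1/s}e^{-z}\bigr).
\]
Lemma~\ref{lem:subst} with $\lambda=n/(4d)$ gives
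$n\int_{\R_+^d}e^{-z}\dd\vv x\le32dA$. The claim now follows from
\eqref{mean} and the second identity of Lemma~\ref{lem:subst}.
\end{proof}

\section{A uniform asymptotic estimate for $\E[M_{d,d-1}(n)]$}
\label{sec:uniform}

One estimate covers both sides of the threshold.

\begin{thm}[Uniform estimate in $n$ and $d$]\label{thm:uniform}
Let $\rho:=e^{-1}d\,n^{-1/(d-1)^2}$. For all $n,d\ge2$,
\[
  \E[M_{d,d-1}(n)]
  =\frac{n^{-\frac1{d-1}}}{d-1}\,\Gamma\Bigl(\frac1{d-1}\Bigr)^{d}
  \Bigl(e^{-\rho}+O\bigl(d^{-1/3}+d^2n^{-\frac1{d-1}}\bigr)\Bigr).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:approx}, we need only show that
$q=e^{-\rho}+O(d^{-1/3})$. This is trivial for bounded $d$, so assume
that $d$ is large. Taking $s$-th roots in \eqref{q},
\[
  q=\PP(Y\ge\rho Z),\qquad\text{where}\quad
  Y:=d\min_jX_j,\quad Z:=e\,(X_1\cdots X_d)^{1/s}.
\]

\emph{The minimum is nearly exponential.} We have $g=1+O(1/d)$, and
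$e^{-u^s}=1+O(2^{-s})$ for $0\le u\le\frac12$. So for
$0\le y\le\log d$,
\[
  \PP(Y\ge y)=\Bigl(1-\frac yd\bigl(1+O(1/d)\bigr)\Bigr)^d
  =e^{-y}\Bigl(1+O\Bigl(\frac{y+y^2}d\Bigr)\Bigr).
\]
For $y>\log d$, both $\PP(Y\ge y)$ and $e^{-y}$ are $O(1/d)$ by
monotonicity in $y$. Therefore
\begin{equation}\label{Y}
  \PP(Y\ge y)=e^{-y}+O(1/d)\qquad\text{uniformly for }y\ge0 .
\end{equation}

\emph{The root of the product is nearly constant.} The substitution
$t=u^s$ gives
\begin{equation}\label{mom}
  \E[X_1^\theta]
  =\frac{\Gamma\bigl(1+(1+\theta)/s\bigr)}{(1+\theta)\,\Gamma(1+1/s)}
  \qquad(\theta\ge0).
\end{equation}
Taking $\theta=k/s$ with $k=1,2$, we obtain
\[
  \E[Z^k]=e^k\Bigl(\frac{1+O(s^{-2})}{1+k/s}\Bigr)^{d}=1+O(1/d).
\]
Thus $\E[(Z-1)^2]=O(1/d)$. With $\eta:=d^{-1/3}\le\frac12$,
Chebyshev's inequality gives $\PP(|Z-1|>\eta)=O(\eta)$.

It follows, with no need for $Y$ and $Z$ to be independent, that
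\[
  \PP\bigl(Y\ge\rho(1+\eta)\bigr)-O(\eta)\le q\le
  \PP\bigl(Y\ge\rho(1-\eta)\bigr)+O(\eta).
\]
Both bounds are $e^{-\rho}+O(\eta)$, by \eqref{Y} and
$|e^{-\rho(1\pm\eta)}-e^{-\rho}|\le\eta\rho e^{-\rho/2}\le\eta$.
\end{proof}

\section{The threshold phenomenon for $\E[M_{d,d-1}(n)]$}
\label{sec:threshold}

Recall $\xi$, $d_0$ and $\kappa$ from \eqref{xi} and \eqref{kappa},
and write $\{x\}$ for the fractional part of $x$.

\begin{thm}[Threshold phenomenon]\label{thm:threshold}
As $n\to\infty$, uniformly in $d$,
\[
  \E[M_{d,d-1}(n)]\to
  \begin{cases}
    0,&\text{if }2\le d<d_0;\\
    \infty,&\text{if }d>d_0+1.
  \end{cases}
\]
For the two remaining dimensions,
\[
  \E[M_{d,d-1}(n)]\sim
  \begin{cases}
    \kappa\,\varphi_0(\xi),&\text{if }d=d_0;\\
    \kappa\,\varphi_1(\xi),&\text{if }d=d_0+1,
  \end{cases}
\]
where $\varphi_0(x):=e^{-\{x\}}x^{-2\{x\}}$ and
$\varphi_1(x):=e^{1-\{x\}}x^{2-2\{x\}}$. In neither case does the mean
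have a limit. For $d=d_0$, its lower and upper limits are $0$ and
$\kappa$. For $d=d_0+1$, its lower limit is $\kappa$, and the upper
limit of its ratio to $\log n/\log\log n$ is $2e\kappa$.
\end{thm}

\begin{proof}
The definition of $W$ gives $\xi^2=e^{W(2\log n)}$, so that
\begin{equation}\label{xi2}
  \xi^2\log\xi=\log n,\qquad \xi^2\sim\frac{2\log n}{\log\log n}.
\end{equation}
Let $d=d_0+m$ with $m\in\{-1,0,1,2\}$. Then $s=\xi+v$, where
$v:=m-\{\xi\}$ is bounded. By \eqref{xi2},
\begin{align*}
  \log\bigl(s^sn^{-1/s}\bigr)
  &=s\log\frac s\xi+\frac{s^2-\xi^2}{s}\log\xi=v+2v\log\xi+o(1),\\
  \rho&=e^{-1}d\,\xi^{-\xi^2/s^2}\to e^{-1},\\
  d^2n^{-1/s}&=\xi^{-\xi+O(1)}\to0 .
\end{align*}
Also $g^d\to e^{-\gamma}$, because
$\log\Gamma(1+h)=-\gamma h+O(h^2)$. Theorem~\ref{thm:uniform} and
\eqref{A} now give
\begin{equation}\label{main}
  \E[M_{d,d-1}(n)]\sim\kappa\,(e\xi^2)^{m-\{\xi\}} .
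\end{equation}
For $m=0$ and $m=1$ these are the two stated equivalents. The
right-hand side tends to zero for $m=-1$ and to infinity for $m=2$.

All other dimensions follow because the mean is nondecreasing in $d$.
Indeed, almost surely there are no ties, and then one sample point
$(d-1)$-dominates another exactly when it is larger in at most one
coordinate. This relation persists when the last coordinate is
deleted. So $M_{d,d-1}(n)\le M_{d+1,d}(n)$ if the $d$-dimensional
sample is taken to be the projection of the $(d+1)$-dimensional one.

Finally, $0<\varphi_0(\xi)\le1$ and $1\le\varphi_1(\xi)\le e\xi^2$.
If $n=i^{i^2}$ for an integer $i\ge2$, then $\xi=i$ and both upper
bounds are attained. If $n=i^{i^2}-1$, then \eqref{xi2} and
$(x^2\log x)'\ge x$ for $x\ge1$ give $0<i-\xi\le1/(n\xi)$. Along this
sequence $(1-\{\xi\})\log\xi\to0$, so $\varphi_0(\xi)\to0$ and
$\varphi_1(\xi)\to1$. Together with \eqref{xi2}, this gives the stated
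lower and upper limits.
\end{proof}

\section{Conclusions}\label{sec:fin}

Each factor in \eqref{main} has a simple origin. The oscillating
factor $(e\xi^2)^{m-\{\xi\}}$ comes from a Jacobian, $e^{-\gamma}$
from the normalization of $d$ densities, and $e^{-1/e}$ from the tail
of an exponential variable. Since $M_{d,k}(n)\le M_{d,d-1}(n)$ for
$k<d$, Theorem~\ref{thm:threshold} also contains the vanishing of
$\E[M_{d,k}(n)]$ for fixed $k<d$.

For small $d$, a union bound on $1-q$ is more accurate than
Theorem~\ref{thm:uniform}. It recovers \cite[Theorem~6]{HTC} with the
same error term.

\begin{prop}[Moderate dimension]\label{prop:moderate}
Uniformly for $3\le d\le\sqrt{\log n}$,
\[
  \E[M_{d,d-1}(n)]
  =A\Bigl(1+O\bigl(d\,n^{-\frac1{(d-1)(d-2)}}\bigr)\Bigr).
\]
\end{prop}

\begin{proof}
Let $\theta:=1/(s-1)\le1$. As $\frac12\le\Gamma\le1$ on $[1,2]$, the
density of $X_d$ is at most $2$, and \eqref{mom} gives $\E[X_1]\le1$.
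Hence $\E[X_1^\theta]\le1$ by Jensen's inequality. By \eqref{q} and
symmetry,
\[
  1-q\le d\,\PP\bigl(X_d<(n^{-1/s}X_1\cdots X_s)^\theta\bigr)
  \le2d\,n^{-\theta/s}\,\E[X_1^\theta]^s\le2d\,n^{-\theta/s}.
\]
The error $d^2n^{-1/s}$ in Lemma~\ref{lem:approx} is also
$O(d\,n^{-\theta/s})$. For $d=3$ this is clear, as $\theta=1$. For
$d\ge4$ we have $\theta\le\frac12$ and
$d\,n^{-1/(2s)}\le de^{-d/2}\le1$.
\end{proof}

For $d=3$ this gives $\frac12\pi^{3/2}n^{-1/2}+O(1/n)$, in agreement
with \cite{May71,Sau22}. We have not optimized the error $d^{-1/3}$ in
Theorem~\ref{thm:uniform}. That error is additive, so when $\rho$ is
large the theorem shows that $\E[M_{d,d-1}(n)]/A$ is small but need
not give its exact order.

\section*{Appendix A. The source of the discrepancy}

Nothing above depends on this appendix. In the critical range,
\cite[Theorem~7]{HTC} has the factor $1/(2-e^{-\rho})$ where
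Theorem~\ref{thm:uniform} has $e^{-\rho}$. (Their $\rho$ has $d^2$ in
place of $(d-1)^2$; the two versions are asymptotically equal in that
range.) The first factor exceeds the second for every $\rho>0$. Hence
Theorem~7 and Corollaries~1 and~2 of \cite{HTC} need correction along
with their Theorem~8.

In the notation of their Appendix~A, $f_d(n)$ is the integral of a
symmetric function over $\R_+^d\setminus[0,N]^d$, and $\phi_{d,j}(n)$
is its integral over $[0,N]^{d-j}\times(N,\infty)^j$. The identity
used there is
\[
  f_d(n)=\sum_{1\le j\le d}\binom dj(-1)^{j-1}\phi_{d,j}(n).
\]
But these regions and their images under permutations of the
coordinates \emph{partition} the complement of the cube, so every sign
should be positive. Alternating signs belong with the overlapping
regions $\R_+^{d-j}\times(N,\infty)^j$. The slip is harmless for their
Theorem~6, where only absolute values matter, but it enters the
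recurrence of their Appendix~B.

A formal calculation shows that it accounts for the whole difference.
Divide that recurrence by the orthant integral and keep only leading
terms. The $j$-th term then has size $q\rho^j/j!$. With alternating
signs one gets $1-q=q(1-e^{-\rho})$, that is, $q=1/(2-e^{-\rho})$.
With positive signs one gets $1-q=q(e^{\rho}-1)$, that is,
$q=e^{-\rho}$.

\end{document}
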